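\documentclass{article}
\usepackage{amsmath,amssymb,times,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{de}[Theorem]{Definition}
\newtheorem{re}[Theorem]{Remark}
\newenvironment{Definition}{\begin{de}\upshape}{\end{de}}
\newenvironment{Remark}{\begin{re}\upshape}{\end{re}}
\newcommand{\proof}{\medskip\noindent\textit{Proof: }}
\newcommand{\proofend}{\unskip\nobreak\hfill$\Box$\medskip\par}
\newcommand{\PP}[4]{\begin{center}\fbox{\fbox{\textit{#1}}\hspace{5mm}\begin{tabular}[t]{rp{7cm}}\textit{Input:}&#2.\\\textit{Parameter:}&#3.\\\textit{Question:}&#4?\end{tabular}}\end{center}\noindent}
\newcommand{\W}{\textup{W}}\newcommand{\A}{\textup{A}}
\newcommand{\Wc}{\textup{W}_{\textup{ch}}}\newcommand{\Ac}{\textup{A}_{\textup{ch}}}
\newcommand{\AWc}{\textup{AW}_{\textup{ch}}}
\newcommand{\MC}{\textit{MC}}\newcommand{\CLI}{\textit{CLIQUE}}\newcommand{\WSAT}{\textit{WSAT}}
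\newcommand{\Cl}{\textup{C}}\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rk}{rk}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{\large\bfseries Parameterized Intractability without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the W-hierarchy and the A-hierarchy under \emph{choiceless} reductions. These are fixed-parameter reductions that may use recursion and counting and may build new objects, but may not choose among indistinguishable elements of the input.

Without any complexity-theoretic assumption, we prove that under these reductions both hierarchies are strict and $\W[t]\ne\A[t]$ for all $t\ge2$. We determine all inclusions in the two-dimensional family of classes between the hierarchies, and we show that $\A[2]\not\subseteq\W[\textup P]$ and $\W[\textup{SAT}]\not\subseteq\textup{AW}[*]$. We also show that a choiceless algorithm needs space $n^{\Omega(k)}$ to detect a $k$-clique. This answers the choiceless version of a question of Flum and Grohe. The version for arbitrary reductions remains open.

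All results follow from one lifting theorem. It hides polynomially many values in a structure in such a way that a single block of existential quantifiers gives access to all of them, whereas each fact in the output of a choiceless computation depends on only boundedly many.
\end{abstract}

\section{Introduction}
Parameterized complexity theory arranges its intractable problems in hierarchies, and first-order logic explains the levels. Three examples show the pattern. To say that a graph has a clique of size $k$ takes $k$ existential quantifiers. To say that it has a dominating set of size $k$ takes one universal quantifier in addition. The natural definition of the following problem takes a whole block of them:

\PP{$P_0$}{A graph $\cG$}{$(k,l)\in\mathbb N^2$}{Do some $k$ vertices of $\cG$ meet all cliques of size $l$}
Flum and Grohe \cite{FG01} introduced the classes $\A[t]$ and proved that model-checking for sentences with $t$ quantifier blocks is complete for $\A[t]$. If all blocks except the first have bounded length, one obtains the class $\W[t]$ of Downey and Fellows instead \cite{DF99,DFR98}. Flum and Grohe asked whether $\W[t]=\A[t]$ for $t\ge2$, and in particular whether $P_0\in\W[2]$. It is also open whether either hierarchy is strict. Any of these separations would imply $\textup{PTIME}\neq\textup{NP}$.

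In this article we settle these questions for reductions that work on the input structure itself rather than on an encoding of it. On \emph{ordered} structures, fixed-parameter computation is described by fixed-point logic with boundedly many variables \cite{FG01}. We remove the order, and with it the ability to make arbitrary choices. We keep unbounded recursion, and we add counting and the construction of new objects. The result is the parameterized form of \emph{choiceless polynomial time with counting}, introduced by Blass, Gurevich, and Shelah \cite{BGS99,BGS02}. We mark the classes defined by such reductions with the subscript ``ch''. Our main results are
\[
\Wc[t+1]\not\subseteq\Ac[t]\qquad\text{and}\qquad P_0\in\Ac[2]\setminus\Wc[t]\qquad\text{for all }t\ge1.
\]
So both hierarchies are strict, and they differ at every level above the first.

The classical analogue of these results is out of reach. Satisfiability is NP-complete under first-order interpretations without order \cite{Dah84}. Hence its complement has a choiceless reduction to it if, and only if, $\textup{NP}=\textup{coNP}$. The difference is that an NP-witness can contain an order of the input, while a parameterized witness is too short for that.

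\medskip
After the preliminaries, we state a \emph{lifting theorem} in Section~\ref{sec:hide} and prove it in Section~\ref{sec:proof}. It concerns structures that store a long list of values. On these structures, every choiceless computation of bounded polynomial size is equivalent to a map in which each output bit depends on a bounded number of the values. In Section~\ref{sec:clique} we deduce an $n^{\Omega(k)}$ lower bound for the clique problem. We also obtain an unconditional choiceless version of the tree-width dichotomy for existential sentences \cite{GSS01}. Section~\ref{sec:hier} treats the hierarchies. There we determine all inclusions in the \emph{A-matrix} of \cite{FG05}, and we show that $\Ac[2]\not\subseteq\Wc[\textup P]$ and $\Wc[\textup{SAT}]\not\subseteq\AWc[*]$.

The closest earlier work on the hierarchies is that of Dawar and He \cite{DH09}. They proved that the W-hierarchy is strict under slicewise \emph{quantifier-free} reductions, and that it collapses under slicewise first-order reductions with an unbounded number of variables. Bottesch \cite{Bot18} gave oracle separations. Lower bounds for the clique problem in a different model, bounded-depth circuits, appear in \cite{Ros08,CF16}.

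Our construction descends from that of Cai, F\"urer, and Immerman \cite{CFI92}. The method of bounding the supports of the objects in a choiceless computation is from \cite{BGS99,DRR08}. A proof that choiceless polynomial time with counting does not capture PTIME has been announced in \cite{OAI26}. To that work, which we cite from memory, we owe the idea of forcing small supports by commutators in a non-abelian automorphism group. We use none of its results. What we add is a gadget, built from polynomials, in which one bounded tuple unlocks polynomially many independent values, and a twisting operation that turns choiceless computations into local ones.

\section{Preliminaries}
\subsection{Logic}
Structures are finite and relational and have at least two elements. We write $[k]$ for $\{1,\ldots,k\}$. As usual, $\Sigma_t$ and $\Pi_t$ consist of the prenex formulas with $t$ alternating, possibly empty, quantifier blocks, beginning with an existential and a universal block, respectively. The logic $\Cl^r$ is first-order logic with counting quantifiers $\exists^{\ge j}$ and at most $r$ variables. Sometimes we add constants naming elements; these do not count as variables.

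An \emph{$r$-interpretation} $I$ consists of $\Cl^r$-formulas $\delta(\bar x)$ and $\epsilon(\bar x,\bar x')$, and a $\Cl^r$-formula $\phi_R(\bar x_1,\ldots,\bar x_j)$ for each $j$-ary symbol $R$ of the target vocabulary. All tuples have the same length, and in each formula their total length is at most $r$. The universe of $I(\cB)$ is the set of tuples satisfying $\delta$, modulo $\epsilon$, and its relations are given by the $\phi_R$. We apply $I$ only to structures in which $\epsilon$ defines a congruence. Every group of automorphisms of $\cB$ acts on $I(\cB)$ by automorphisms.

\subsection{Choiceless reductions}
A \emph{parameterized problem} is an isomorphism-invariant set of pairs $(\cA,\kappa)$, where the vocabulary of the structure $\cA$ is determined by the parameter $\kappa$.

An \emph{$r$-program} $\Gamma$ is a finite sequence of $r$-interpretations. Its \emph{run} on $\cA$ is the sequence of structures, starting with $\cA$, obtained by applying the interpretations in turn. The last structure is $\Gamma(\cA)$. The \emph{space} of the run is the size of the largest universe in it.

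\begin{Definition}\label{def:red}
A \emph{choiceless reduction} from $P$ to $P'$ consists of constants $r\ge 2$ and $c\ge1$, computable functions $f,g$, and $r$-programs $\Gamma_{\kappa,n}$, computable in time $f(\kappa)n^c$, with the following property. For every $\cA$ with at most $n$ elements, $\Gamma_{\kappa,n}$ runs on $\cA$ in space $f(\kappa)n^c$, and
\[
(\cA,\kappa)\in P\iff(\Gamma_{\kappa,n}(\cA),g(\kappa))\in P'.
\]
If the answer is instead given by a $\Cl^r$-sentence appended to the program, then $P$ is \emph{choicelessly tractable}.
\end{Definition}

Choiceless reductions are parameterized many-one reductions, and they are closed under composition. On ordered inputs, programs can simulate Turing machines step by step. Iterating a single interpretation with counting, within polynomial time and space, is a known characterization of choiceless polynomial time with counting \cite{GKPS15}.

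Our lower bounds use only the constant $r$ and the space bound. They hold for non-uniform programs of any length.

\subsection{The classes}
For a set $\Phi$ of sentences we consider the problem

\PP{$\MC(\Phi)$}{A structure $\cA$}{$\phi\in\Phi$}{Is $\phi$ true in $\cA$}
Let $\Phi(\ell,t,u)$ be the set of $\Sigma_{\ell+t-1}$-sentences of arity at most $u$ whose last $t-1$ blocks have length at most $u$. We let $\Ac[\ell,t]$ be the class of problems with a choiceless reduction to $\MC(\Phi(\ell,t,u))$ for some $u$, and put
\[
\Wc[t]:=\Ac[1,t],\qquad\Ac[t]:=\Ac[t,1].
\]
With arbitrary parameterized reductions, these definitions give the A-matrix, the W-hierarchy, and the A-hierarchy \cite{FG01,FG05}. In the same way, $\AWc[*]$ is generated by model-checking for first-order sentences of bounded arity.

\emph{Weighted satisfiability} asks for a satisfying assignment with exactly $k$ true variables, where $k$ is the parameter. For propositional formulas it generates $\Wc[\textup{SAT}]$, and for circuits it generates $\Wc[\textup P]$. Formulas and circuits are given as labelled directed graphs.

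\subsection{Circuits of bounded depth}
We need two classical results on circuits with unbounded fan-in.

\begin{Theorem}[\cite{Ajt83,FSS84,Sip83}]\label{thm:ac}
\mbox{}
\begin{enumerate}
\item Parity has no circuits of constant depth and polynomial size.
\item For every $d$, some family of Boolean functions has circuits of constant depth and polynomial size, but none of depth $d$ and polynomial size.
\end{enumerate}
\end{Theorem}

A \emph{local $\Sigma_d$-formula} is a tree with $d$ alternating levels of $\bigvee$ and $\bigwedge$, beginning with $\bigvee$, whose leaves are arbitrary functions of at most $w$ Boolean variables. In a family of such formulas, $w$ is a constant. Let $S_{d,N}$ be the function of $N^d$ variables computed by the complete $N$-ary tree with $d$ alternating levels, beginning with $\bigwedge$.

\begin{Lemma}\label{lem:sip}
For every $d\ge1$, the functions $S_{d,N}$ have no local $\Sigma_d$-formulas of size $N^{O(1)}$.
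\end{Lemma}

\proof
Suppose they have. The negation of a local $\Sigma_d$-formula of size $N$ is equivalent to $S_{d,N}$ with functions of boundedly many variables substituted for its variables. So local $\Sigma_d$-formulas are closed under negation, with a polynomial increase in size and a constant factor in $w$. They are also closed under disjunction. By induction on the depth, all circuit families of constant depth and polynomial size then have local $\Sigma_d$-formulas of polynomial size. These give circuits of depth $d+2$, contradicting Theorem~\ref{thm:ac}(2).
\proofend

\section{Hiding data from choiceless programs}\label{sec:hide}
Let $k\ge2$, let $p\ge2k$ be a prime, and let $\F$ be the field with $p$ elements. Let $U$ and $V$ be the spaces of polynomials over $\F$ of degree less than $k$ and less than $2k-1$, respectively. The products of two members of $U$ span $V$. The letter $e$ ranges over the two-element subsets of $[k]$.

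For a function $\eta:\F\to\F$, the \emph{gadget} $\cG(\eta)$ is a graph with a set $M$ of \emph{marked} vertices. It has two kinds of vertices:
\begin{itemize}
\item A \emph{key} of type $i\in[k]$ consists of polynomials $b_e\in U$ for all $e\ni i$ and a polynomial $\chi\in V$.
\item A \emph{cell} of type $a\in\F$ consists of values $u_e\in\F$ for all $e$ and values $v_1,\ldots,v_k\in\F$.
\end{itemize}
Keys of distinct types $i,j$ are adjacent if they have the same $b_{\{i,j\}}$. A key of type $i$ and a cell of type $a$ are adjacent if $v_i=\chi(a)$ and $u_e=b_e(a)$ for all $e\ni i$. There are no other edges. A cell of type $a$ is marked if
\[
v_1+\cdots+v_k=\eta(a).
\]
Only the marks depend on $\eta$.

A \emph{ring} is a set of $k$ pairwise adjacent keys. It has one key of each type. Its \emph{sum} is the sum of the $k$ polynomials $\chi$. The next lemma is immediate from the definitions.

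\begin{Lemma}\label{lem:ring}
Every polynomial in $V$ is the sum of a ring. For every ring and every $a\in\F$, exactly one cell of type $a$ is adjacent to all keys of the ring. This cell is marked if, and only if, the sum of the ring has the value $\eta(a)$ at $a$.
\end{Lemma}

We call these cells the \emph{cells of the ring}, and we call $0,\ldots,2k-2\in\F$ the \emph{reference points}. In our applications $\eta$ vanishes at the reference points. Then a ring has sum zero precisely if its cells at the reference points are marked. The other cells of such a ring reveal all zeros of $\eta$.

A \emph{gadget family} for $k,p$ consists of structures $\cA(y)$, one for each tuple $y=(y_1,\ldots,y_m)$ of functions $\F\to\F$, where $m\le p$ is fixed. The structure $\cA(y)$ is the disjoint union of $\cG(y_1),\ldots,\cG(y_m)$ and at most $p^3$ \emph{extra elements}, expanded by unary and binary \emph{auxiliary relations}. The extra elements and auxiliary relations do not depend on $y$. Moreover, membership in an auxiliary relation does not change when a key or cell is replaced by another one of the same kind, type, and gadget. A gadget has $kp^{k^2+k-1}+p^{1+k(k+1)/2}$ vertices, so $\cA(y)$ has at most $p^{3k^2}$ elements. The values $y_\mu(a)$ are the \emph{entries} of $y$.

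\begin{Theorem}[Lifting Theorem]\label{thm:lift}
For all integers $c\ge1$, $r\ge2$, and $k\ge288cr$ there is a $w$ such that the following holds for every prime $p\ge 2k$ and $n:=p^{3k^2}$. Let $\Gamma$ be an $r$-program that runs in space $n^c$ on all members $\cA(y)$ of a gadget family for $k,p$. Then there are structures $\cB(y)\cong\Gamma(\cA(y))$ with a common universe $B$ such that:
\begin{enumerate}
\item For each relation symbol $R$ and each tuple $\bar x$ over $B$, the truth of $R\bar x$ in $\cB(y)$ depends on at most $w$ entries of $y$.
\item For each $\bar x\in B^j$ there is a set $J\subseteq[m]$ of size at most $jw$ such that the truth in $\cB(y)$ of every $\Cl^r$-sentence with constants $\bar x$ depends only on $(y_\mu)_{\mu\in J}$.
\end{enumerate}
In particular, all $\cB(y)$ satisfy the same $\Cl^r$-sentences.
\end{Theorem}

\section{Proof of the Lifting Theorem}\label{sec:proof}
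We keep the notation of the theorem. We first show that the elements constructed by $\Gamma$ are insensitive to most translations of a gadget. For structures with this property we then define a twisting operation. It changes the stored values, and it commutes with interpretations.

\subsection{Thin elements}
Let
\[
Z:=\{(z_1,\ldots,z_k)\in V^k\mid z_1+\cdots+z_k=0\}.
\]
An element $z\in Z$ acts on a gadget as an automorphism. It adds $z_i$ to $\chi$ in the keys of type $i$, and it adds $z_i(a)$ to $v_i$ in the cells of type $a$. So $Z^m$ acts on $\cA(y)$, and hence on all structures of the run. We denote its $\mu$th factor by $Z_\mu$.

Let $L:=(V^*)^k$ be the dual space of $V^k$. The annihilator of $Z$ in $L$ is the diagonal $D:=\{(\theta,\ldots,\theta)\mid\theta\in V^*\}$, so $L/D$ is the dual space of $Z$.

A monic polynomial $g$ \emph{annihilates} $\theta\in V^*$ if $\theta$ vanishes on all multiples of $g$ that lie in $U$. Let $\ord(\theta)$ be the least degree of such a $g$. Clearly $\ord(\theta)\le k$. For $\lambda\in L$ we define the \emph{norm}
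\[
\|\lambda\|:=\ord(\lambda_1)+\cdots+\ord(\lambda_k).
\]
Multiplying annihilating polynomials shows that the norm is subadditive. Multiplication by a scalar does not increase it.

Let $\rk(\theta)$ be the rank of the bilinear form $(\alpha,\beta)\mapsto\theta(\alpha\beta)$ on $U$. Then
\begin{equation}\label{eq:rank}
\ord(\theta)\le\rk(\theta),\qquad\text{and}\qquad\rk(\theta)\ge1\text{ if }\theta\ne0.
\end{equation}
Indeed, if $\rk(\theta)<k$, then the kernel of the form contains a monic polynomial of degree at most $\rk(\theta)$, and this polynomial annihilates $\theta$. The second claim holds because the products span $V$.

Put $\rho:=k^2/24$. If $Z$ acts on a set containing $x$, let $\Lambda(x)\subseteq L$ be the annihilator of the stabilizer of $x$. It contains $D$. We call $x$ \emph{thin} if every coset of $D$ in $\Lambda(x)$ contains a vector of norm at most $\rho/r$. A \emph{thin structure} is a structure of arity at most $r$, with an action of $Z^m$ by automorphisms, whose elements are thin with respect to every $Z_\mu$.

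\begin{Lemma}\label{lem:thin}
Let $s:=3ck^2$. Every structure in the run of $\Gamma$ on $\cA(y)$ is thin. Each of its elements is fixed by all but at most $2s^2$ of the groups $Z_\mu$.
\end{Lemma}

\proof
We use two further families of automorphisms of $\cA(y)$. Let $\alpha=(\alpha_{\mu,e})$ and $\beta=(\beta_{\mu,e})$ be families of polynomials in $U$. For $i\in e$, let $\varepsilon_{i,e}$ be $1$ if $i=\min e$ and $-1$ otherwise. The maps $T_\beta$ and $T'_\alpha$ fix the extra elements. In the $\mu$th gadget they act on keys of type $i$ and cells of type $a$ by
\begin{align*}
T_\beta:&\quad b_e\mapsto b_e+\beta_{\mu,e},&&u_e\mapsto u_e+\beta_{\mu,e}(a),\\
T'_\alpha:&\quad\chi\mapsto\chi+\sum_{e\ni i}\varepsilon_{i,e}\alpha_{\mu,e}b_e,&&v_i\mapsto v_i+\sum_{e\ni i}\varepsilon_{i,e}\alpha_{\mu,e}(a)u_e.
\end{align*}
Both preserve types, adjacency, and $v_1+\cdots+v_k$, so they are automorphisms. Each family is an action of an additive group. The commutator $T'_{-\alpha}T_{-\beta}T'_\alpha T_\beta$ is the element of $Z^m$ with components
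\[
z_{\mu,i}=\sum_{e\ni i}\varepsilon_{i,e}\alpha_{\mu,e}\beta_{\mu,e}.
\]

Let $x$ be an element of a structure of the run. Its orbit under all automorphisms of $\cA(y)$ has size at most $n^c=p^s$. As $p$ is prime, the $\alpha$ with $T'_\alpha x=x$ form a subspace of codimension at most $s$. So do the $\beta$ with $T_\beta x=x$, and so does the stabilizer $H$ of $x$ in $Z^m$.

Suppose that $\lambda=(\lambda_{\mu,i})\in L^m$ vanishes on $H$. The commutator of two maps fixing $x$ fixes $x$. Therefore the bilinear form
\[
(\alpha,\beta)\mapsto\sum_\mu\sum_{i<j}(\lambda_{\mu,i}-\lambda_{\mu,j})\big(\alpha_{\mu,\{i,j\}}\beta_{\mu,\{i,j\}}\big)
\]
vanishes on a product of two subspaces of codimension at most $s$, and so it has rank at most $2s$. Since it is block diagonal,
\begin{equation}\label{eq:sum}
\sum_\mu\sum_{i<j}\rk(\lambda_{\mu,i}-\lambda_{\mu,j})\le2s.
\end{equation}
Fix $\mu$. By \eqref{eq:rank} and averaging, there is an $i$ with
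\[
\sum_j\ord(\lambda_{\mu,j}-\lambda_{\mu,i})\le4s/k=12ck\le\rho/r.
\]
So the $\mu$th component of $\lambda$ is congruent modulo $D$ to a vector of norm at most $\rho/r$. Every functional on $Z_\mu$ that vanishes on $H\cap Z_\mu$ extends to one on $Z^m$ that vanishes on $H$. Hence $x$ is thin with respect to $Z_\mu$.

By \eqref{eq:rank} and \eqref{eq:sum}, $\lambda$ is nonzero on at most $2s$ of the $Z_\mu$. The space $H$ is the common kernel of at most $s$ such functionals, so it contains all but at most $2s^2$ of the $Z_\mu$.
\proofend

\subsection{Charts}
Fix $\eta:\F\to\F$. If $\eta$ were a polynomial in $V$, we could add it to the function stored in a gadget by translating with a vector of $V^k$ whose sum is $\eta$. In general no such vector exists. We construct partial substitutes for it.

For a monic irreducible polynomial $q$, let $\eta[q]:=\eta(a)$ if $q=X-a$, and $\eta[q]:=0$ otherwise. For a monic $g$, let $\eta_g$ be the polynomial of degree less than $\deg g$ that is congruent to the constant $\eta[q]$ modulo every power of an irreducible $q$ dividing $g$. It exists and is unique by the Chinese Remainder Theorem, and
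\begin{equation}\label{eq:crt}
\eta_{g'}\equiv\eta_g\pmod g\qquad\text{whenever }g\text{ divides }g'.
\end{equation}
For each $\theta\in V^*$ fix an annihilating polynomial $g$ of least degree, and define $\omega:D\to\F$ by
\[
\omega(\theta,\ldots,\theta):=\theta(\eta_g).
\]
Each value of $\omega$ depends on at most $k$ values of $\eta$, namely those at the roots of $g$. If $\theta$ is evaluation at $a$, the value is $\eta(a)$.

\begin{Lemma}\label{lem:lin}
If the norms of $d_1,\ldots,d_j\in D$ add up to at most $12\rho$, then $\omega$ is linear on their span.
\end{Lemma}

\proof
Let $G$ be the product of the polynomials fixed for $d_1,\ldots,d_j$. Its degree is at most $12\rho/k=k/2$. Let $(\theta,\ldots,\theta)$ be in the span, and let $g$ be the polynomial fixed for $\theta$. Since $G$ annihilates $\theta$, we have $\deg g\le k/2$, and so $\eta_{gG}\in U$. By \eqref{eq:crt}, $\theta(\eta_g)=\theta(\eta_{gG})=\theta(\eta_G)$. The last expression is linear in $\theta$.
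\proofend

A vector of $L$ is \emph{short} if its norm is at most $\rho$. A subspace $\Lambda$ with $D\subseteq\Lambda\subseteq L$ is \emph{admissible} if every coset of $D$ in $\Lambda$ contains a short vector. A \emph{chart} on an admissible $\Lambda$ is a function $\sigma$ from the short vectors of $\Lambda$ to $\F$ such that
\begin{equation}\label{eq:chart}
\sum_{j=1}^3c_j\sigma(\lambda^j)=\omega\Big(\sum_{j=1}^3c_j\lambda^j\Big)\qquad\text{whenever}\quad\sum_{j=1}^3c_j\lambda^j\in D,
\end{equation}
for all short $\lambda^1,\lambda^2,\lambda^3\in\Lambda$ and all $c_1,c_2,c_3\in\F$. For $z\in Z$ we write $\sigma+z$ for the function $\lambda\mapsto\sigma(\lambda)+\lambda(z)$.

\begin{Lemma}\label{lem:chart}
Let $\Lambda$ be admissible.
\begin{enumerate}
\item One can choose a chart $\sigma_\Lambda$ on $\Lambda$ for every $\eta$ in such a way that each value $\sigma_\Lambda(\lambda)$ depends on at most $2k^3$ values of $\eta$.
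\item The charts on $\Lambda$ are precisely the $\sigma_\Lambda+z$ with $z\in Z$.
\item Every chart on a subspace between $D$ and $\Lambda$ extends to a chart on $\Lambda$.
\end{enumerate}
\end{Lemma}

\proof
(1) By Lemma~\ref{lem:lin}, $\omega$ is a chart on $D$. We add one dimension at a time. Suppose that $\sigma'$ is a chart on $\Lambda'$ and that $\Lambda=\Lambda'\oplus\F\lambda^0$ with $\lambda^0$ short. For each short $\lambda\in\Lambda$ fix, independently of $\eta$, a representation
\[
\lambda=\lambda'+\gamma\lambda^0+d\qquad\text{with short }\lambda'\in\Lambda',\ \gamma\in\F,\ d\in D.
\]
Then $\|d\|\le3\rho$. Put $\sigma(\lambda):=\sigma'(\lambda')+\omega(d)$.

To verify \eqref{eq:chart}, let $\lambda^j=\lambda'^j+\gamma_j\lambda^0+d_j$ be the representations, and suppose that $\sum c_j\lambda^j\in D$. Then $\sum c_j\gamma_j=0$, and $d_0:=\sum c_j\lambda'^j$ is a vector of $D$ of norm at most $3\rho$. Lemma~\ref{lem:lin}, applied to $d_0,\ldots,d_3$, gives
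\[
\sum c_j\sigma(\lambda^j)=\omega(d_0)+\sum c_j\omega(d_j)=\omega\Big(\sum c_j\lambda^j\Big).
\]
In the end, each value of the chart is a sum of at most $\dim(L/D)+1\le2k^2$ values of $\omega$.

(2) By \eqref{eq:chart}, the difference of two charts induces a linear functional on $\Lambda/D$. Every such functional is given by some $z\in Z$. Conversely, adding $z$ preserves \eqref{eq:chart}, because $D$ annihilates $Z$.

(3) The restriction of $\sigma_\Lambda$ to the subspace is a chart. By (2), the given chart is the restriction of some $\sigma_\Lambda+z$.
\proofend

\subsection{Twisting}
Let $\cB$ be a thin structure. Fix $\eta$ and $\mu$, and identify $Z$ with $Z_\mu$. For a tuple $\bar x$, let $\Lambda(\bar x):=D+\sum_i\Lambda(x_i)$. This is the annihilator of the stabilizer of $\bar x$. It is admissible if $\bar x$ has length at most $r$. A chart on $\Lambda$ \emph{covers} $\bar x$ if $\Lambda(\bar x)\subseteq\Lambda$.

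If $\sigma$ covers $x$, choose $z\in Z$ with $\sigma_{\Lambda(x)}=\sigma+z$ on $\Lambda(x)$, and put
\[
\pi_\sigma(x):=z\cdot x.
\]
This is well defined, because $z$ is unique up to the stabilizer of $x$. As $Z^m$ is abelian, $\Lambda(x)$ is constant on its orbits. So $\pi_\sigma$ permutes each $Z$-orbit that $\sigma$ covers, and it commutes with $Z^m$. Moreover, $\pi_\sigma(x)$ depends only on the restriction of $\sigma$ to $\Lambda(x)$, and
\begin{equation}\label{eq:change}
\pi_{\sigma+z}(x)=(-z)\cdot\pi_\sigma(x).
\end{equation}

The \emph{twist} $\cB^{\mu,\eta}$ has the same universe as $\cB$, and its relations are defined by
\[
\cB^{\mu,\eta}\models R\bar x\iff\cB\models R\,\pi_\sigma(\bar x),\qquad\text{where }\sigma\text{ is a chart covering }\bar x.
\]
By Lemma~\ref{lem:chart}(2) and \eqref{eq:change}, the choice of $\sigma$ does not matter. With the unchanged action of $Z^m$, the twist is again a thin structure. We write $\simeq$ for an isomorphism that commutes with $Z^m$. Twisting respects $\simeq$.

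\begin{Lemma}\label{lem:start}
Let $y'$ be obtained from $y$ by adding $\eta$ to $y_\mu$. Then $\cA(y)^{\mu,\eta}\simeq\cA(y')$.
\end{Lemma}

\proof
Let $\lambda_{i,a}\in L$ be the functional $z\mapsto z_i(a)$. Let $x$ be a vertex of the $\mu$th gadget. If $x$ is a key of type $i$, let $L_x$ be the $i$th summand of $L=(V^*)^k$. If $x$ is a cell of type $a$, let $L_x$ be the span of $\lambda_{1,a},\ldots,\lambda_{k,a}$. Then $\Lambda(x)=D+L_x$. All vectors of $L_x$ have norm at most $k$ and are therefore short.

We regard the component $\chi$ of a key, and the component $(v_1,\ldots,v_k)$ of a cell, as a linear functional on $L_x$. A chart $\sigma$ covering $x$ is linear on $L_x$ by \eqref{eq:chart}. So we can add or subtract $\sigma$ in this component, obtaining vertices $x\pm\sigma$. For all other elements $x$, let $x\pm\sigma:=x$.

On the elements covered by $\sigma$, the map $x\mapsto x-\sigma$ is a partial isomorphism from $\cA(y')$ to $\cA(y)$. It preserves types and the components $b_e,u_e$. It subtracts the same value $\sigma(\lambda_{i,a})$ from both sides of an adjacency condition $v_i=\chi(a)$. Finally, in a cell of type $a$ it lowers $v_1+\cdots+v_k$ by
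\[
\sigma(\lambda_{1,a}+\cdots+\lambda_{k,a})=\omega(\lambda_{1,a}+\cdots+\lambda_{k,a})=\eta(a).
\]
Now let $\iota(x):=x+\sigma_{\Lambda(x)}$. This is a bijection commuting with $Z^m$, and $\pi_\sigma(x)=\iota(x)-\sigma$. So $R\bar x$ holds in the twist exactly if $R\,\iota(\bar x)$ holds in $\cA(y')$.
\proofend

\begin{Lemma}\label{lem:los}
Let $\phi$ be a $\Cl^r$-formula, possibly with constants naming elements fixed by $Z_\mu$. If $\sigma$ covers $\bar x$, then
\[
\cB^{\mu,\eta}\models\phi(\bar x)\iff\cB\models\phi(\pi_\sigma(\bar x)).
\]
\end{Lemma}

\proof
We use induction on $\phi$. Every chart covers the constants, and $\pi_\sigma$ fixes them. So the claim holds for atomic formulas, including equalities, and it passes to Boolean combinations.

Let $\phi(\bar x)=\exists^{\ge j}x\,\psi(\bar x,x)$, where we may assume that $\bar x$ has length at most $r-1$. Restrict $\sigma$ to $\Lambda(\bar x)$. For each $Z$-orbit $O$, extend it to a chart $\sigma^O$ on the admissible space $\Lambda(\bar x)+\Lambda(O)$, where $\Lambda(O)$ is the common value of $\Lambda$ on $O$. Then $\pi_{\sigma^O}$ permutes $O$ and agrees with $\pi_\sigma$ on $\bar x$. By the induction hypothesis, it maps the witnesses in $O$ for the left side onto those for the right side.
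\proofend

\begin{Lemma}\label{lem:comm}
Let $I$ be an $r$-interpretation such that $\cB$ and $I(\cB)$ are thin. Then $I(\cB^{\mu,\eta})\simeq I(\cB)^{\mu,\eta}$.
\end{Lemma}

\proof
Let $\bar x$ satisfy $\delta$ in $\cB^{\mu,\eta}$, and let $\sigma$ cover $\bar x$. By Lemma~\ref{lem:los}, $\pi_\sigma(\bar x)$ represents an element $[\pi_\sigma(\bar x)]$ of $I(\cB)$. The stabilizer of this element contains that of $\bar x$, so $\sigma$ covers it. Put
\[
\iota(\bar x):=\pi_\sigma^{-1}\big([\pi_\sigma(\bar x)]\big),
\]
where the outer map is taken in $I(\cB)$. Two charts covering $\bar x$ differ on $\Lambda(\bar x)$ by some $z\in Z$. By \eqref{eq:change}, the effects of $z$ on the inner and outer maps cancel. So $\iota(\bar x)$ does not depend on $\sigma$. Clearly $\iota$ commutes with $Z^m$.

Given arguments $\bar x_1,\ldots,\bar x_j$ of $\phi_R$, choose one chart $\sigma$ covering all of them. By Lemma~\ref{lem:los} and the definition of the twist,
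\begin{align*}
\cB^{\mu,\eta}\models\phi_R(\bar x_1,\ldots,\bar x_j)
&\iff I(\cB)\models R\,[\pi_\sigma(\bar x_1)]\ldots[\pi_\sigma(\bar x_j)]\\
&\iff I(\cB)^{\mu,\eta}\models R\,\iota(\bar x_1)\ldots\iota(\bar x_j).
\end{align*}
In the same way, $\epsilon(\bar x,\bar x')$ holds in $\cB^{\mu,\eta}$ if, and only if, $\iota(\bar x)=\iota(\bar x')$.

Finally, let $[\bar x]\in I(\cB)$ and let $\sigma$ cover $\bar x$. Then $\iota$ maps $\pi_\sigma^{-1}(\bar x)$ into the $Z$-orbit of $[\bar x]$. As $\iota$ commutes with $Z$, it is surjective.
\proofend

\noindent\textit{Proof (of Theorem~\ref{thm:lift}):}
Let $\cB:=\Gamma(\cA(0))$, and let $\cB(y)$ be obtained from $\cB$ by twisting with $(\mu,y_\mu)$ for $\mu=1,\ldots,m$. All structures of all runs are thin by Lemma~\ref{lem:thin}. Hence Lemma~\ref{lem:start} and repeated use of Lemma~\ref{lem:comm} give $\Gamma(\cA(y'))\simeq\Gamma(\cA(y))^{\mu,\eta}$, for $y,y'$ as in Lemma~\ref{lem:start}. Changing one gadget at a time, we obtain $\cB(y)\simeq\Gamma(\cA(y))$.

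Write $\Lambda_\mu$ for $\Lambda$ taken with respect to $Z_\mu$. Unfolding the definition gives
\begin{equation}\label{eq:unfold}
\cB(y)\models Rx_1\ldots x_j\iff\cB\models R\,(z^1\cdot x_1)\ldots(z^j\cdot x_j).
\end{equation}
Here $z^i\in Z^m$, and its $\mu$th component agrees on $\Lambda_\mu(x_i)$ with $\sigma_{\Lambda_\mu(x_i)}-\sigma_{\Lambda_\mu(\bar x)}$, both charts being formed for $\eta=y_\mu$. In particular, the order of the twists is irrelevant.

By Lemma~\ref{lem:thin}, at most $2s^2$ components of $z^i$ act nontrivially on $x_i$. The action of each is determined by the values of two charts on a basis of $\Lambda_\mu(x_i)/D$ consisting of at most $2k^2$ short vectors. By Lemma~\ref{lem:chart}(1), the right side of \eqref{eq:unfold} therefore depends on at most $w:=16rs^2k^5$ entries of $y$. This proves (1).

For (2), let $J$ be the set of all $\mu$ such that $Z_\mu$ moves some member of $\bar x$. Then $|J|\le2s^2j\le jw$. Perform the twists with $\mu\in J$ first. By Lemma~\ref{lem:los}, the remaining twists preserve all $\Cl^r$-sentences with constants $\bar x$.
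\proofend

\section{Cliques and existential sentences}\label{sec:clique}
We first store a single bit in each gadget. Let $y_\mu$ vanish everywhere except possibly at the point $2k-1$. Call the $\mu$th gadget \emph{open} if it has a ring whose cells of types $0,\ldots,2k-1$ are all marked. A nonzero polynomial in $V$ has at most $2k-2$ roots. So by Lemma~\ref{lem:ring}, the gadget is open if, and only if, $y_\mu(2k-1)=0$.

Let $\mathcal H(y)$ be the graph on the keys and the marked cells of types $0,\ldots,2k-1$. It has the edges of the gadgets, and in addition all edges between cells of different types in the same gadget. It has a clique of size $3k$ precisely if some gadget is open. With suitable auxiliary relations, a $2$-interpretation produces $\mathcal H(y)$ from $\cA(y)$.

\begin{Theorem}\label{thm:clique}
Let $c\ge1$, $r\ge2$, and $k\ge288cr$. For infinitely many $n$, no $r$-program followed by a $\Cl^r$-sentence decides in space $n^c$ whether a graph with at most $n$ vertices has a clique of size $3k$. In particular, \CLI\ is not choicelessly tractable.
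\end{Theorem}

\proof
Take $m=1$ and $n=p^{3k^2}$. Together with the interpretation of $\mathcal H(y)$, such a program would distinguish $y_1(2k-1)=0$ from $y_1(2k-1)=1$. This contradicts Theorem~\ref{thm:lift}.
\proofend

The graph of a sentence has the variables as its vertices; two are adjacent if they occur in a common atom. For a class $C$ of graphs, let $\Sigma_1[2,C]$ be the set of $\Sigma_1$-sentences of arity at most two whose graph is in $C$.

\begin{Corollary}
Let $C$ be a decidable class of graphs. Then $\MC(\Sigma_1[2,C])$ is choicelessly tractable if, and only if, $C$ has bounded tree-width.
\end{Corollary}

\proof
A $\Sigma_1$-sentence whose graph has tree-width less than $r$ is effectively equivalent to a first-order sentence with $r$ variables \cite{KV00}.

For the converse we use the grid reduction of \cite{GSS01}. If $C$ has unbounded tree-width, then for every $j$ some $H\in C$ has the $j\times j$ grid as a minor \cite{RS86}. Given a graph $\cG$, interpret a structure on its ordered pairs of vertices. It has unary relations for the diagonal pairs and for the edges. It has binary relations for ``same first component'' and ``same second component'', and also the full binary relation.

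Take a variable for each vertex of $H$. Require the variables in the branch set $(i,i')$ to be diagonal pairs if $i=i'$, and to be edges otherwise. For an edge of $H$ inside a branch set, require equality. For an edge between neighbouring branch sets in a row, require the same first component, and in a column the same second component. Use the full relation for all other edges of $H$. The existential closure of this conjunction has graph $H$, and it holds exactly if $\cG$ has a clique of size $j$. Now apply Theorem~\ref{thm:clique}.
\proofend

\section{The hierarchies}\label{sec:hier}
\subsection{The number of quantifier blocks}
Next we store many bits in one gadget. Let $m=1$, and identify Boolean variables $\xi_a$ with distinct points $a\in\F$ that are not reference points. An assignment $\xi$ is stored as $y_1(a):=1-\xi_a$, with $y_1=0$ at all other points. Call a ring \emph{calibrated} if its cells at the reference points are marked. By Lemma~\ref{lem:ring}, calibrated rings exist, and the cell of type $a$ of any calibrated ring is marked if, and only if, $\xi_a=1$.

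\begin{Theorem}\label{thm:w}
$\Wc[t+1]\not\subseteq\Ac[t]$ for all $t\ge1$.
\end{Theorem}

\proof
Suppose that $\MC(\Phi(1,t+1,2))$ has a choiceless reduction, with constants $r,c$, to $\MC(\Phi(t,1,u))$. Put $k:=288(c+1)r$. For large $N$, choose a prime $p$ between $N^t+2k$ and $2(N^t+2k)$, and store the arguments $\xi$ of $S_{t,N}$ as above.

The gates of the tree of $S_{t,N}$ are the extra elements. The variable $\xi_a$ is represented by all cells of type $a$. Auxiliary relations mark the keys, the cells at the reference points, and the children of the root, and they give the child relation of the tree.

Consider the sentence which says that there are $x_1,\ldots,x_k$ such that:
\begin{enumerate}
\item $x_1,\ldots,x_k$ are pairwise adjacent keys;
\item every cell at a reference point that is adjacent to all $x_i$ is marked;
\item for every child $z_1$ of the root there is a child $z_2$ of $z_1$ such that for every child $z_3$ of $z_2$, and so on, $z_t$ is marked. Here the last quantifier ranges only over cells adjacent to all $x_i$.
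\end{enumerate}
Using $z_1$ also for the quantifier in (2), we obtain a sentence $\phi\in\Phi(1,t+1,2)$. It depends only on $k$ and $t$, and it holds in $\cA(y)$ exactly if $S_{t,N}(\xi)=1$.

Apply the reduction with parameter $\phi$ and $n=p^{3k^2}=N^{O(1)}$. For large $N$ it runs in space $n^{c+1}$, so Theorem~\ref{thm:lift} applies. There is thus a $\Sigma_t$-sentence $\psi$, independent of $N$, with
\[
S_{t,N}(\xi)=1\iff\cB(y)\models\psi.
\]
Expand the quantifier blocks of $\psi$ into disjunctions and conjunctions over the common universe $B$. By Theorem~\ref{thm:lift}(1), each instance of the quantifier-free part depends on boundedly many variables $\xi_a$. So we obtain local $\Sigma_t$-formulas of size $N^{O(1)}$ for $S_{t,N}$, contradicting Lemma~\ref{lem:sip}.
\proofend

\subsection{The number of long blocks}
Call a problem \emph{$\ell$-alternating} if there is an $r_0$ with the following property. For each parameter value there is a $j$ such that, on the inputs up to any given size, the problem is defined by a sentence
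\[
\exists\bar x_1\forall\bar x_2\ldots Q\bar x_\ell\;\psi.
\]
Here the $\ell$ blocks have total length $j$, and $\psi$ is a $\Cl^{r_0}$-sentence that uses $\bar x_1,\ldots,\bar x_\ell$ as constants. The sentence $\psi$ may depend on the size bound.

The problem $\MC(\Phi(\ell,t,u))$ is $\ell$-alternating for all $t$ and $u$. Weighted satisfiability for circuits is $1$-alternating: given the true inputs as constants, the true gates of each height are definable by induction with two variables.

\begin{Theorem}\label{thm:a}
Model-checking for $\Pi_\ell$-sentences of arity two has no choiceless reduction to an $\ell$-alternating problem. The complement of \CLI\ has no choiceless reduction to a $1$-alternating problem.
\end{Theorem}

\proof
Suppose that there is such a reduction, with constants $r\ge r_0$ and $c$. Put $k:=288(c+1)r$, and choose $p$ between $N^\ell+2k$ and $2(N^\ell+2k)$. We use one gadget for each of the $m=N^\ell$ variables $\xi_\mu$ of $S_{\ell,N}$, as in Section~\ref{sec:clique}. If the bottom gates are disjunctions, we let the $\mu$th gadget be open precisely if $\xi_\mu=1$. If they are conjunctions, we let it be open precisely if $\xi_\mu=0$.

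The nodes of the tree are the extra elements. Auxiliary relations describe the tree, link each leaf to the vertices of its gadget, and mark the $3k$ relevant types. Being open is then expressed by a $\Sigma_1$-formula. Its quantifiers, or those of its negation, merge with the quantifier for the bottom level of the tree. So $S_{\ell,N}(\xi)=1$ is expressed in $\cA(y)$ by a $\Pi_\ell$-sentence depending only on $k$ and $\ell$. For $\ell=1$, it is also equivalent to the absence of a clique of size $3k$ in $\mathcal H(y)$.

Apply the reduction and Theorem~\ref{thm:lift}, and expand the $\ell$ blocks of the target problem over $B$. By Theorem~\ref{thm:lift}(2), each instance of $\psi$ depends on at most $jw$ gadgets, and hence on at most $jw$ variables $\xi_\mu$. Again we obtain local $\Sigma_\ell$-formulas of polynomial size for $S_{\ell,N}$, contradicting Lemma~\ref{lem:sip}.
\proofend

Together, the two theorems show that the choiceless A-matrix has only the obvious inclusions.

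\begin{Theorem}\label{thm:main}
For all $\ell,t,\ell',t'\ge1$,
\[
\Ac[\ell,t]\subseteq\Ac[\ell',t']\iff\ell\le\ell'\ \text{ and }\ \ell+t\le\ell'+t'.
\]
In particular, both hierarchies are strict, and $\Wc[t]\subsetneq\Ac[t]$ for all $t\ge2$.
\end{Theorem}

\proof
If the inequalities hold, then $\Phi(\ell,t,u)\subseteq\Phi(\ell',t',u)$. If $\ell>\ell'$, then $\Phi(\ell,t,2)$ contains all $\Pi_{\ell'}$-sentences of arity two, and Theorem~\ref{thm:a} applies. Finally, suppose that $\ell+t>\ell'+t'$, and let $d:=\ell'+t'-1$. Then $\Wc[d+1]\subseteq\Ac[\ell,t]$ and $\Ac[\ell',t']\subseteq\Ac[d]$, so Theorem~\ref{thm:w} applies.
\proofend

\begin{Corollary}
The problem $P_0$ belongs to $\Ac[2]$, but neither to $\Wc[\textup P]$ nor to any $\Wc[t]$.
\end{Corollary}

\proof
Each slice of $P_0$ is defined by a $\Sigma_2$-sentence. The slices $(0,l)$ form the complement of \CLI, so Theorem~\ref{thm:a} applies.
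\proofend

\subsection{Weighted satisfiability}
The W-hierarchy was originally defined by weighted satisfiability. Its levels are separated under that definition as well. Let $C_{t,d}$ be the class of formulas with $t$ alternating levels of unbounded connectives, beginning with $\bigwedge$, above \emph{small} formulas. These are built with at most $d$ nested binary connectives and any negations. Let $\WSAT(C_{t,d})$ be weighted satisfiability for this class.

\begin{Theorem}
Let $t\ge1$ and $d\ge0$.
\begin{enumerate}
\item $\WSAT(C_{t,d})\in\Wc[t]$.
\item $\WSAT(C_{t+1,0})\notin\Ac[t]$.
\item The dominating set problem is not in $\Wc[1]$. In particular, it has no choiceless reduction to \CLI.
\item $\Wc[\textup{SAT}]\not\subseteq\AWc[*]$.
\end{enumerate}
\end{Theorem}

\proof
(1) Let $k\ge1$ be the weight and $h:=2^d$. Consider an innermost unbounded gate $g$. By duality we may assume that it is a disjunction. Write its small subformulas in disjunctive normal form. For each set $Y$ of at most $h$ variables, let $\mathcal F_{g,Y}$ be the family of negative parts of the terms with positive part $Y$. A set $X$ of $k$ true variables satisfies $g$ exactly if, for some $Y\subseteq X$, some member of $\mathcal F_{g,Y}$ is disjoint from $X$.

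We shrink each family by the usual kernelization for hitting sets (cf.\ \cite{CFH17}). For $i=1,\ldots,h$, call a set of size $h-i$ \emph{heavy} if it lies in more than $k^i$ members. Delete all members containing a heavy set, and add all heavy sets. After round $i$, each set of size $h-i$ lies in at most $k^i$ members. So in the next round, a $k$-set that meets all members must meet every heavy set. Hence no round changes which $k$-sets meet all members. At the end there are at most $k^h$ members.

Let $\nu(g,Y,Y')\le k^h$ be the number of members containing $Y'$, for $|Y'|\le h$. The rounds and these numbers are definable by counting with $O(h)$ variables. We record the numbers in relations of arity at most $2h+1$. By inclusion and exclusion, the number of members disjoint from $X$ is
\[
\sum_{Y'\subseteq X,\ |Y'|\le h}(-1)^{|Y'|}\,\nu(g,Y,Y').
\]
So the value of $g$ is a quantifier-free property of $g$ and the members of $X$. An existential block for $X$ and the root, followed by $t-1$ single quantifiers descending the formula, gives the required sentence.

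\medskip
For the other parts, store an assignment $\xi$ in one gadget as in Theorem~\ref{thm:w}. Take a propositional variable $X_x$ for each key $x$. For $a\in\F$ let
\[
\tau_a^\wedge:=\bigwedge_{z\text{ unmarked}}\ \bigvee_{x\text{ not adjacent to }z}X_x,\qquad\qquad
\tau_a^\vee:=\bigvee_{z\text{ marked}}\ \bigwedge_{x\text{ not adjacent to }z}\neg X_x,
\]
where $z$ ranges over the cells of type $a$. If the true variables form a ring, both formulas say that its cell of type $a$ is marked. For a propositional formula $\Theta$ in the $\xi_a$, let $\Theta^*$ be the conjunction of:
\begin{itemize}
\item the clauses $\neg X_x\vee\neg X_{x'}$ for all distinct non-adjacent keys $x,x'$;
\item the formulas $\tau^\wedge_a$ for all reference points $a$;
\item the formula $\Theta$ with each $\xi_a$ replaced by $\tau_a^\wedge$ or $\tau_a^\vee$.
\end{itemize}
Then $\Theta^*$ has a satisfying assignment of weight $k$ if, and only if, $\xi$ satisfies $\Theta$. Represent the tree of $\Theta$ by extra elements and auxiliary relations. The nodes of $\Theta^*$ are then tuples of bounded length over $\cA(y)$. So an interpretation produces $\Theta^*$ from $\cA(y)$, and its number of variables does not depend on $k$ or $p$. We may therefore prefix it to a given reduction before we choose $k$.

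(2) Let $\Theta$ be the tree of $S_{t,N}$. Use $\tau^\wedge_a$ below conjunctions and $\tau_a^\vee$ below disjunctions. After merging equal connectives and padding with unary ones, $\Theta^*$ belongs to $C_{t+1,0}$. Conclude as in Theorem~\ref{thm:w}.

(3) For $t=1$, the formula $\Theta^*$ is a conjunction of clauses. Replace its negative clauses by positive ones: for each type, the clause of all keys of that type; and for all non-adjacent keys $x,x'$ of different types, the clause of all other keys of these two types. This leaves the satisfying assignments of weight $k$ unchanged. Form the graph in which the keys are a clique and each clause is a vertex adjacent to its keys. It has a dominating set of size $k$ exactly if $\xi$ satisfies $\Theta$. Conclude as before.

(4) Let $\Theta$ be a formula of size $O(N^2)$ for the parity of $N$ variables, and choose $p$ between $N+2k$ and $2(N+2k)$. A reduction to first-order model-checking would express the parity of $\xi$ by a fixed sentence about $\cB(y)$. By Theorem~\ref{thm:lift}(1), this gives circuits of constant depth and polynomial size, contradicting Theorem~\ref{thm:ac}(1).
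\proofend

\begin{Remark}
In Definition~\ref{def:red} the new parameter depends only on the old one. The lower bounds also hold if $\Cl^r$-sentences select it from a finite set depending on the old parameter, because all $\cB(y)$ satisfy the same such sentences.
\end{Remark}

\begin{Remark}
Our results do not separate the classes defined by arbitrary reductions. An algorithm that may choose a ring can read the stored values, up to a polynomial in $V$, in polynomial time. What we have shown is that a collapse of either hierarchy, or an equality $\W[t]=\A[t]$ with $t\ge2$, would need a reduction that is not choiceless.

Our proofs also do not cover choiceless Turing reductions, since an oracle for \CLI\ reveals the stored bits one at a time. We do not know whether the hierarchies are strict under these, nor whether $\Wc[\textup{SAT}]\ne\Wc[\textup P]$.
\end{Remark}

\begin{thebibliography}{99}\small
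\bibitem{Ajt83} M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Annals of Pure and Applied Logic} 24, 1983.
\bibitem{BGS99} A.~Blass, Y.~Gurevich, and S.~Shelah. Choiceless polynomial time. \emph{Annals of Pure and Applied Logic} 100, 1999.
\bibitem{BGS02} A.~Blass, Y.~Gurevich, and S.~Shelah. On polynomial time computation over unordered structures. \emph{Journal of Symbolic Logic} 67, 2002.
\bibitem{Bot18} R.~C.~Bottesch. On W[1]-hardness as evidence for intractability. arXiv:1712.05766.
\bibitem{CFI92} J.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem{CF16} Y.~Chen and J.~Flum. Some lower bounds in parameterized $\textup{AC}^0$. arXiv:1606.08014.
\bibitem{CFH17} Y.~Chen, J.~Flum, and X.~Huang. Slicewise definability in first-order logic with bounded quantifier rank. In \emph{CSL}, 2017.
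\bibitem{Dah84} E.~Dahlhaus. Reduction to NP-complete problems by interpretations. In \emph{Logic and Machines}, LNCS 171, 1984.
\bibitem{DH09} A.~Dawar and Y.~He. Parameterized complexity classes under logical reductions. In \emph{MFCS}, 2009.
\bibitem{DRR08} A.~Dawar, D.~Richerby, and B.~Rossman. Choiceless polynomial time, counting and the Cai--F\"urer--Immerman graphs. \emph{Annals of Pure and Applied Logic} 152, 2008.
\bibitem{DF99} R.~G.~Downey and M.~R.~Fellows. \emph{Parameterized Complexity}. Springer, 1999.
\bibitem{DFR98} R.~G.~Downey, M.~R.~Fellows, and K.~W.~Regan. Descriptive complexity and the W hierarchy. In \emph{Proof Complexity and Feasible Arithmetics}, AMS, 1998.
\bibitem{FG01} J.~Flum and M.~Grohe. Fixed-parameter tractability, definability, and model checking. \emph{SIAM Journal on Computing} 31, 2001. arXiv:cs/9910001.
\bibitem{FG05} J.~Flum and M.~Grohe. Model-checking problems as a basis for parameterized intractability. \emph{Logical Methods in Computer Science} 1(1), 2005.
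\bibitem{FSS84} M.~Furst, J.~B.~Saxe, and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Mathematical Systems Theory} 17, 1984.
\bibitem{GKPS15} E.~Gr\"adel, \L.~Kaiser, W.~Pakusa, and S.~Schalth\"ofer. Characterising choiceless polynomial time with first-order interpretations. In \emph{LICS}, 2015.
\bibitem{GSS01} M.~Grohe, T.~Schwentick, and L.~Segoufin. When is the evaluation of conjunctive queries tractable? In \emph{STOC}, 2001.
\bibitem{KV00} P.~G.~Kolaitis and M.~Y.~Vardi. Conjunctive-query containment and constraint satisfaction. \emph{Journal of Computer and System Sciences} 61, 2000.
\bibitem{OAI26} OpenAI. Choiceless polynomial time with counting does not capture polynomial time. Preprint, 2026. Cited from memory; not used in any proof.
\bibitem{RS86} N.~Robertson and P.~D.~Seymour. Graph minors V. Excluding a planar graph. \emph{Journal of Combinatorial Theory B} 41, 1986.
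\bibitem{Ros08} B.~Rossman. On the constant-depth complexity of $k$-clique. In \emph{STOC}, 2008.
\bibitem{Sip83} M.~Sipser. Borel sets and circuit complexity. In \emph{STOC}, 1983.
\end{thebibliography}
\end{document}
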